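\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathrm R}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathrm F}
\newcommand{\PP}{\mathrm P}
\newcommand{\Q}{\mathrm Q}
\newcommand{\X}{\mathrm X}
\newcommand{\TL}{\mathrm T}
\newcommand{\ZZ}{\mathrm Z}
\newcommand{\SP}{\mathrm S}
\newcommand{\fa}{\mathsf a}
\newcommand{\fb}{\mathsf b}
\newcommand{\fc}{\mathsf c}
\newcommand{\fd}{\mathsf d}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Classification of spinorial R-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All meromorphic solutions of the Yang-Baxter equation which have the Shankar-Witten gamma-matrix form are found, in every dimension $d\ge4$. Neither regularity nor invertibility is assumed. In particular, all $so(d)$-invariant R-matrices on an irreducible spinor representation are classified. Dependence on two spectral parameters is shown to give no further solutions.
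\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to solve completely the Yang-Baxter equation for which Chicherin, Derkachov and Isaev \cite{CDI} verified one solution, the spinorial $\R$-matrix.

Let us recall the setting. Let $d=2n\ge4$; odd dimensions will be obtained as a corollary. Let $\gamma_1,\dots,\gamma_d$ be hermitian gamma-matrices, $\{\gamma_a,\gamma_b\}=2\delta_{ab}$, acting in the space $V$ of dimension $2^n$. The chirality matrix $\gamma_{d+1}$ splits $V$ into two Weyl subspaces of dimension $N=2^{n-1}$. Shankar and Witten \cite{SW} introduced the ansatz
\begin{equation}\label{ansatz}
\R(u)=\sum_{k=0}^{d}\frac{\R_k(u)}{k!}\,\gamma_{a_1\dots a_k}\ot\gamma^{a_1\dots a_k},
\end{equation}
where $\gamma_{a_1\dots a_k}$ are antisymmetrized products, and proposed particular coefficients $\R_k(u)$. The main result of \cite{CDI} is a direct proof that with these coefficients, and with arbitrary normalizations of the even and odd parts of the sum,
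\begin{equation}\label{YB}
\R_{12}(u)\,\R_{23}(u+v)\,\R_{12}(v)=\R_{23}(v)\,\R_{12}(u+v)\,\R_{23}(u).
\end{equation}

This solution has odd-dimensional and trigonometric versions \cite{OW,Ok}. After \cite{CDI} it was written as a function of one invariant operator \cite{KK}, extended to $osp$ superalgebras \cite{IKK}, constructed recursively \cite{Reg}, and expressed through the split Casimir operator \cite{IP}. In these works the solution is selected by a linear intertwining condition, which does not say what other operators (\ref{ansatz}) obey the cubic equation (\ref{YB}). To our knowledge this question has been answered only in the lowest dimensions. The cases $d=2,3$ belong to the six-vertex model, and for $d=4$ the regular solutions, those with $\R(0)=1$, are contained in the $su(2)\oplus su(2)$ classification of \cite{dL}. We answer it for all $d\ge 4$ and without regularity.

To state the result we use the operator $z=\frac12\sum_a\gamma_a\ot\gamma_a$ of \cite{KK,We}. Its eigenvalues are $m=-n,\dots,n$, and we denote its spectral projectors by $\E_m$. As recalled in Subsection \ref{sred}, the operators (\ref{ansatz}) are exactly the sums
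\begin{equation}\label{spec}
\R(u)=\sum_{m=-n}^nf_m(u)\,\E_m .
\end{equation}
The permutation $\PP$ has $f_m=\eps_m:=(-1)^{m(m-1)/2}$. The projectors $\Pi^\pm=\frac12(1\pm\gamma_{d+1}\ot\gamma_{d+1})$ select even and odd $m$. The projectors $\E_{\pm n}$ have rank one, and we put $\E=\E_n+\E_{-n}$, $\F=\E_n-\E_{-n}$. Define $\rho_m(u)$, for $m\in\mathbb Z$ and for $m\in\frac12+2\mathbb Z$, by
\begin{equation}\label{rho}
(m+u)\,\rho_{m+1}=(m-u)\,\rho_{m-1},\qquad\rho_0=\rho_1=\rho_{1/2}=1 .
\end{equation}
The spinorial $\R$-matrices of $so(d)$, of $so(d+1)$, and of a Weyl spinor of $so(d+2)$ all act in $V\ot V$. They are, respectively,
$$
\SP_0=\sum_m\rho_m\E_m,\qquad
\SP_1=\sum_m\rho_{2\lfloor m/2\rfloor+1/2}\,\E_m,\qquad
\SP_2=\sum_m\rho_{2\lfloor m/2\rfloor}\,\E_m .
$$

We also need the six-vertex weights
\begin{equation}\label{six}
b_\eta=\frac{s(u)}{s(u+\eta)},\qquad c_\eta=\frac{s(\eta)}{s(u+\eta)},\qquad\delta=2\dot s(\eta).
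\end{equation}
Here either $s=\sinh$ and $\sinh\eta\ne0$, or $s(u)=u$ and $\eta=1$; the dot denotes the derivative. Finally, for a projector $\mathrm K$ we put
$$
\X(b,c,\Q)=\Pi^++c\,\Pi^-+b\,\Q,\qquad
\TL_D(\mathrm K)=1-D\,t\,\mathrm K,\qquad
\ZZ_D(\mathrm K)=1+u\PP-\frac{\eps Du}{u+\frac D2-\eps}\,\mathrm K .
$$
In $\TL_D$ either $t=b_\eta$ with $\delta=D$, or $t$ is a constant with $t+t^{-1}=D$. In $\ZZ_D$ the sign $\eps$ is defined by $\PP\mathrm K=\eps\mathrm K$.

Equation (\ref{YB}) is preserved by multiplication by a nonzero scalar function, by rescaling of $u$, and by the exchange $f_m\leftrightarrow f_{-m}$ performed for all odd $m$ or for all even $m$. We call solutions related by these operations {\it equivalent}.

\begin{theorem}\label{main}
Let $d=2n\ge4$. A nonzero operator (\ref{ansatz}), meromorphic near $u=0$, satisfies (\ref{YB}) if and only if it is equivalent to one of the following, where $\varphi(u)$ is an arbitrary meromorphic function.
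\begin{enumerate}
\item $\SP_0\,(\Pi^++\varphi\,\Pi^-)$.
\item $\SP_1$ or $\SP_2$.
\item $1+u\PP$, \ $\ZZ_{2N}(\E_{\pm n})$ \ or \ $\TL_{2N}(\E_n)$.
\item $\X(b,c,\Q)$, where $(b,c)$ is $(b_\eta,c_\eta)$, $(0,e^u)$, $(0,1)$ or $(\varphi,0)$, and $\Q=\sum_{m>0\ {\rm odd}}\pm(\E_m-\E_{-m})$ with arbitrary signs.
\item $\displaystyle\Pi^{\varsigma}+e^u\,\Pi^{-\varsigma}+\frac{1-e^{2u}}{e^{2u}-N^{-2}}\Bigl(\E+\frac{e^{-u}}N\,\F\Bigr)$, where $\varsigma=(-1)^n$.
\item $\mathrm U\,\Pi^++\varphi\,\PP\,\Pi^-$, where $\mathrm U$ is $\PP$, $1+u\PP$, $\SP_0$ or, for even $n$, $\TL_N(\E)$ or $\ZZ_N(\E)$.
\item For odd $n$: $\displaystyle(1+u\PP)\,\Pi^++\varphi\,\PP\Bigl(\Pi^--\frac N{u+N/2}\,\E\Bigr)$.
\item For even $n\ge4$ and $2\cosh\eta=N$: $\ \X(b_\eta,c_\eta,\PP\Pi^-)-Nb_\eta\,\E$.
\item For even $n\ge4$ and $2\cosh2\eta=-\eps_nN$:
$\displaystyle\ \X(b_\eta,c_\eta,\PP\Pi^-)+\eps_nN\,b_\eta\,\frac{\sinh(u+2\eta)\,\E+\sinh\eta\;\F}{\sinh(u+3\eta)}$.
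\item $\Pi^-$; for odd $n$, $\TL_N(\E)\,\Pi^-$; or $\psi(z)\,\Pi^\pm$, where $\psi$ is odd in $z$ and depends arbitrarily on $u$.
\end{enumerate}
\end{theorem}

The first item is the solution of \cite{CDI}, in the spectral form of \cite{KK}. Some items overlap, especially for small $n$. For even $d$ the ansatz (\ref{ansatz}) describes the operators which commute with $so(d)$ and with the reflection $\gamma_1\ot\gamma_1$. On an irreducible spinor space no condition besides $so(d)$-invariance is needed, and the answer is short.

\begin{corollary}\label{irr}
Let $S$ be an irreducible spinor representation of $so(d)$, where $d\ge4$ is even or odd, and let $D=\dim S$. Up to a scalar factor and rescaling of $u$, the nonzero meromorphic $so(d)$-invariant solutions of (\ref{YB}) in $S\ot S$ are:
\begin{enumerate}
\item $1$, $\PP$, $1+u\PP$, and the spinorial $\R$-matrix of $so(d)$;
\item $\TL_D(\mathrm K)$ and $\ZZ_D(\mathrm K)$, if $S\ot S$ contains a singlet, $\mathrm K$ being the projector onto it;
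\item the spinorial $\R$-matrix of a Weyl spinor of $so(d+1)$, if $d$ is odd.
\end{enumerate}
\end{corollary}

The difference form of (\ref{YB}) is not a restriction either.

\begin{theorem}\label{two}
Let $\R(\lambda_1,\lambda_2)$ be a nonzero operator of the form (\ref{ansatz}), meromorphic for $\lambda_1,\lambda_2$ in a disc, such that
$$
\R_{12}(\lambda_2,\lambda_3)\,\R_{23}(\lambda_1,\lambda_3)\,\R_{12}(\lambda_1,\lambda_2)=
\R_{23}(\lambda_1,\lambda_2)\,\R_{12}(\lambda_1,\lambda_3)\,\R_{23}(\lambda_2,\lambda_3).
$$
Then on some smaller disc $\R$ is equivalent to an operator of Theorem \ref{main} with $u=\zeta(\lambda_1)-\zeta(\lambda_2)$, where $\zeta$ is holomorphic. The scalar factor, $\varphi$ and $\psi$ may now depend on both variables.
\end{theorem}

Our contribution is the completeness of these lists. Their nondegenerate members are known solutions or simple variants and combinations of them. Item 3 consists of the Yang, Zamolodchikov \cite{Zam} and Temperley-Lieb solutions. Item 4 with $\Q=\PP\Pi^-$ is Maassarani's XXC model \cite{Ma}. Item 5 is a nonintersecting string model \cite{PS}. For odd $n$, items 3, 5 and 7 are $U(N)$-invariant matrices of the kind classified in \cite{BKKW}. Items 8 and 9 realize the $A_3^{(1)}$ and $C_2^{(1)}$ two-colour loop models of Warnaar and Nienhuis \cite{WN}. Corollary \ref{irr} is a spinor counterpart of Kennedy's conjectural list of $sl_2$-invariant $\R$-matrices \cite{Ke}.

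We reduce (\ref{YB}) to the multiplicity spaces of $V^{\ot3}$, as Bytsko did for $sl_2$ \cite{By}. For spinors these spaces are representations of a dual algebra $so(3)$; see Wenzl \cite{We} and references therein. The reduced equations do not depend on $d$, so a solution in dimension $d$ contains a solution in dimension $d-2$. This allows an induction in which each step is a perturbation of low rank. Section 2 develops this technique, and Section 3 carries out the induction. Two calculations are placed in the Appendix.

\section{Clifford algebra on three sites}

For any function of the spectral parameter we write
$$
f=f(u),\qquad f'=f(u+v),\qquad f''=f(v).
$$
Primes never denote derivatives. The statement $f\ne0$ means that $f$ does not vanish identically.

\subsection{Reduction to spin $j$}\label{sred}

The operators $\gamma_a\ot\gamma_a$ are commuting involutions whose $2^d$ products are linearly independent. Hence each pattern of their signs occurs exactly once in $V\ot V$. The $k$-th structure in (\ref{ansatz}) is their $k$-th elementary symmetric polynomial. This proves (\ref{spec}), and shows that $\E_m$ has rank $\binom{2n}{n+m}$ and that $\gamma_{d+1}\ot\gamma_{d+1}=(-1)^z$. The Clifford relations give
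\begin{equation}\label{xi}
z\,\xi_a^\pm=\xi_a^\pm(-z\pm1),\qquad\xi_a^\pm=\gamma_a\ot1\pm1\ot\gamma_a .
\end{equation}
Therefore $\sum\eps_m\E_m$, like $\PP$, commutes with all $\xi_a^+$ and anticommutes with all $\xi_a^-$. Both operators have trace $2^n$ (see (\ref{sums}) below), so they coincide. From now on we identify an operator (\ref{spec}) with the function $f:m\mapsto f_m$. We call $|m|$ the {\it level}.

In $V^{\ot3}$ put $A=z_{12}$, $B=z_{23}$, $C=z_{13}$. We write $f_A$ for the function $f$ evaluated at $A$, and we put $\sigma_m=(-1)^m$. The transpositions $\PP_A,\PP_B,\PP_C$ permute $A,B,C$. Moreover
$$
\{A,B\}=C,\qquad\{B,C\}=A,\qquad\{C,A\}=B,
$$
and $\sigma_A$ anticommutes with $B$ and $C$. It follows that
$$
J_1=A\sigma_A,\qquad J_2=B,\qquad J_3=iC\sigma_A
$$
are hermitian generators of $so(3)$, with $A=J_1(-1)^{J_1}$ and with Casimir operator $A^2+B^2+C^2$. So $V^{\ot3}$ is a sum of the spin $j$ representations $W_j$, $0\le j\le n$. All of them occur, because the rank of $\E_m$ strictly decreases for $m\ge0$. We have proved the following.

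\begin{proposition}
Equation (\ref{YB}) is equivalent to the equations
\begin{equation}
f_A\,f'_B\,f''_A=f''_B\,f'_A\,f_B\quad\text{in }W_j\tag{$Y_j$}
\end{equation}
for $j=0,\dots,n$. Equation $(Y_j)$ involves only the levels $|m|\le j$ and does not depend on $n$.
\end{proposition}

We shall use an explicit model of $W_j$. Let $e$ be a unit vector with $Be=je$. The distribution of $J_1$, and hence of $A$, in the state $e$ is $\mu_m=4^{-j}\binom{2j}{j+m}$. The map $\phi\mapsto\phi_Ae$ identifies $W_j$ with the functions on $\{-j,\dots,j\}$, and $A$ becomes multiplication by $m$. The operators $A,B,C$ are real and symmetric for the bilinear form $\langle\phi,\chi\rangle=\sum\mu_m\phi_m\chi_m$, as the standard matrices of spin $j$ show. We write $p\ot q$ for the operator $p\langle q,\cdot\rangle$. From $\sum\mu_me^{im\theta}=\cos^{2j}(\theta/2)$ we get, for $j\ge2$,
\begin{equation}\label{sums}
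\sum_m\mu_m\eps_m=\sum_{m\ \rm even}\mu_m\eps_m=2^{-j},\qquad
\sum_{m\ \rm odd}\mu_m=\frac12,\qquad
\sum_{m\ \rm odd}\mu_mm^2=\sum_{m\ \rm even}\mu_mm^2=\frac j4 .
\end{equation}
The relation $B(A\pm C)=(A\pm C)(-B\pm1)$ shows that $(A-C)e=0$ and $BAe=(1-j)Ae$. Hence
\begin{equation}\label{eig}
1,\quad\sigma_m,\quad m,\quad m\sigma_m
\end{equation}
are eigenvectors of $B$ with eigenvalues $j,\,-j,\,1-j,\,j-1$. Multiplying them by $\eps_m$ we get the corresponding eigenvectors of $C$.

\subsection{Chiral components of the Yang-Baxter relation}

Split $W_j$ into the {\it sectors} $W_j^0,W_j^1,W_j^2,W_j^3$, on which $(\sigma_A,\sigma_B)$ equals $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$ respectively. In the model $\sigma_B$ acts by $\phi_m\mapsto(-1)^j\phi_{-m}$. So each sector consists of the even functions, or of the odd functions, supported on the integers of one parity.

Similarly write $f=\fa+\fb+\fc+\fd$. Here $\fa$ and $\fd$ are the even and odd parts of the restriction of $f$ to even $m$, while $\fc$ and $\fb$ are the even and odd parts of its restriction to odd $m$. The parts $\fa,\fc$ preserve the sectors, and the other two act as follows:
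$$
\fd_A:0\leftrightarrow3,\qquad\fb_A:1\leftrightarrow2,\qquad\fd_B:0\leftrightarrow1,\qquad\fb_B:2\leftrightarrow3 .
$$
We label the blocks of $(Y_j)$ by their row and column sectors:
\begin{align}
\fa_A\fa'_B\fa''_A+\fd_A\fc'_B\fd''_A&=\fa''_B\fa'_A\fa_B+\fd''_B\fc'_A\fd_B,\tag{00}\\
\fa_A\fd'_B\fc''_A+\fd_A\fb'_B\fb''_A&=\fa''_B\fa'_A\fd_B+\fd''_B\fc'_A\fa_B,\tag{01}\\
\fa_A\fd'_B\fb''_A+\fd_A\fb'_B\fc''_A&=\fa''_B\fd'_A\fb_B+\fd''_B\fb'_A\fc_B,\tag{02}\\
\fc_A\fa'_B\fc''_A+\fb_A\fc'_B\fb''_A&=\fa''_B\fc'_A\fa_B+\fd''_B\fa'_A\fd_B,\tag{11}\\
\fc_A\fa'_B\fb''_A+\fb_A\fc'_B\fc''_A&=\fa''_B\fb'_A\fc_B+\fd''_B\fd'_A\fb_B,\tag{12}\\
\fc_A\fd'_B\fd''_A+\fb_A\fb'_B\fa''_A&=\fa''_B\fb'_A\fb_B+\fd''_B\fd'_A\fc_B,\tag{13}\\
\fc_A\fc'_B\fc''_A+\fb_A\fa'_B\fb''_A&=\fc''_B\fc'_A\fc_B+\fb''_B\fa'_A\fb_B.\tag{22}
\end{align}
Transposition of $(Y_j)$ exchanges $f$ and $f''$; we call the result the {\it mirror} equation. The other nine blocks follow from these seven by transposition and by conjugation with $\PP_C$.

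The system is preserved by $\fb\to-\fb$ and by $\fd\to-\fd$. These are the two exchanges of the Introduction. The set of all sixteen blocks also keeps its form under the substitution
\begin{equation}\label{dual}
\fa\leftrightarrow\fc,\qquad\fb\leftrightarrow\fd,\qquad W^0\leftrightarrow W^2,\qquad W^1\leftrightarrow W^3,
\end{equation}
which will let us transfer calculations from even to odd levels.

\subsection{Extreme eigenvectors}

Let $j\ge2$ and $X\in\{A,B,C\}$. Each sector $W_j^\tau$ contains a real unit eigenvector $p_X^\tau$ of $X^2$ whose level $|X|$ is $j$ or $j-1$. The sign of $\sigma_X$ decides which, and the vector is unique up to sign. We omit $\tau$ when it is fixed by the position of the vector in a formula. Let $\pi_i$ be the indicator function of $|m|=i$, and $\hat\pi_i={\rm sgn}(m)\,\pi_i$. For $i=j,j-1$ the nonzero blocks of $\pi_i(X)$ and $\hat\pi_i(X)$ have the form $\pm p_X\ot p_X$.

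\begin{proposition}\label{ext}
Let $j\ge2$.

(a) The overlap $|\langle p_A^\tau,p_B^\tau\rangle|$ equals
$$
2^{1-j},\qquad\sqrt{2j}\;2^{1-j},\qquad2(j-1)\,2^{1-j}
$$
according as two, one or none of the two vectors have level $j$. For unit eigenvectors of $A$ and $B$ themselves the overlaps are half as large.

(b) The vector $p_B^\tau$ has a nonzero component along every eigenvector of $A^2$ in $W_j^\tau$. The same holds with $A$ and $B$ exchanged.

(c) Let $M_A$ be spanned by eigenvectors of $A$ with eigenvalues in a set $T$. Let $M_B$ and $M_C$ be spanned by eigenvectors of $B$ and $C$ of levels $j,j-1$. The sum $M_A+M_B+M_C$ is direct in each of the following cases:
\begin{itemize}
\item $j\ge3$ and all these eigenvectors have level $j$;
\item the complement of $T$ in $[-j,j]$ contains eight consecutive integers;
\item $j=4$ and the eigenvalues of all these eigenvectors lie in $\{3,4,-4\}$.
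\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{eig}), $p_B^\tau$ is proportional to the restriction of $1$ or of $m$ to the integers of one parity. In the second case the sector consists of odd functions. This gives (b), and (a) follows from (\ref{sums}).

A sum of vectors from $M_B$ and $M_C$ has the form $\phi_m+m\chi_m$, where $\phi$ and $\chi$ are combinations of the four independent $4$-periodic functions $1,\sigma,\eps,\sigma\eps$. Suppose that it vanishes outside $T$. We must show that $\phi=\chi=0$. In the first case $\chi=0$, and $\phi$ has five consecutive zeros. In the second case the sum has two zeros in each class modulo $4$. In the third case $\chi=\sigma(\beta_1+\beta_2\eps)$ with constant $\beta_i$, and the sum vanishes at $-3,\dots,2$. The pairs $-3,1$ and $-2,2$ give $\beta_1\pm\beta_2=0$, and then $\phi=0$.
\end{proof}

Whenever the overlap in (a) is less than one, $p_A^\tau$ and $p_B^\tau$ are independent, and we shall compare their coefficients without further comment. The main obstruction to continuing a solution is the following consequence of (a):
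\begin{equation}\label{jump}
\text{the overlap of two vectors of level $j$ is multiplied by $\pm j$ on passing from $W_j$ to $W_{j+1}$.}
\end{equation}

\subsection{Perturbations of low rank}

Let $p_A,p_B$ be independent unit vectors with $\langle p_A,p_B\rangle=g\ne0$. If $f_X=1+k\,p_X\ot p_X$, the difference of the two sides of $(Y_j)$ equals $\Theta_g(k)\,(p_A\ot p_A-p_B\ot p_B)$, where
\begin{equation}\label{Theta}
\Theta_g(k)=k+k''+kk''-k'+g^2kk'k'' .
\end{equation}
A nonzero solution of $\Theta_g(k)=0$ determines $g^2$. If instead $f_X=k\,p_X\ot p_X$, only the last term of (\ref{Theta}) remains, and $k=0$ is forced. We refer to this as the {\it rank one obstruction}. With $t=-gk$ and $\delta=1/g$, the equation $\Theta_g(k)=0$ becomes the familiar relation
\begin{equation}\label{TL}
t+t''-\delta\,tt''=t'(1-tt'').
\end{equation}

\begin{proposition}\label{pTL}
Let $\delta\neq-2$. The nonzero solutions of (\ref{TL}) are the constants with $t+t^{-1}=\delta$ and, up to rescaling of $u$, the function $b_\eta$ of (\ref{six}). The substitution $t\to-t$ replaces $\delta$ by $-\delta$.
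\end{proposition}

\begin{proof}
The constant case is immediate. Let $t$ be nonconstant and $\delta=q+q^{-1}$. Equation (\ref{TL}) is equivalent to $(1-qt')(1-tt'')=(1-qt)(1-qt'')$, and also to the same relation with $q^{-1}$. For $q^2\ne1$ it therefore says that $(1-qt)/(1-q^{-1}t)$ is multiplicative, hence exponential in $u$. For $q=1$ it says that $t/(1-t)$ is additive, hence linear in $u$.
\end{proof}

In the next two propositions $\mathcal W$ is either $W_j$ or $W_j^0$. In the second case all functions are even functions of even $m$. For a function $K$ we let $M_X$ be the image of $K_X$ in $\mathcal W$ at generic $u$. Choose an isometry $\iota_A:\mathbb C^r\to M_A$ whose columns are eigenvectors of $A$ (of $A^2$ in the second case). We regard $K$ and $\eps$ also as diagonal $r\times r$ matrices, and put
$$
\iota_C=\PP_B\iota_A\eps,\qquad\iota_B=\PP_A\iota_C\eps,\qquad G=\iota_A^{\sf T}\iota_B=\eps\,\iota_A^{\sf T}\PP_B\iota_A .
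$$
Then $K_X=\iota_XK\iota_X^{\sf T}$.

\begin{proposition}\label{Brauer}
Let $K\ne0$ be supported on the levels $j,j-1$, and let the sum $M_A+M_B+M_C$ be direct. Then $\PP+K$ does not satisfy $(Y_j)$ in $\mathcal W$. The function $1+u\PP+K$ satisfies it if and only if
\begin{equation}\label{Zam}
r=1,\qquad K=-\frac{\eps Du}{u+\frac D2-\eps},\qquad\text{where }D=\frac\eps G .
\end{equation}
The ``if'' part does not need directness. When $K$ has level $j$, one has $D=2^j$ for $W_j$ and $D=2^{j-1}$ for $W_j^0$.
\end{proposition}

\begin{proof}
Write $f=\alpha+\beta\PP+K$ with $(\alpha,\beta)=(0,1)$ or $(1,u)$. The terms without $K$ cancel in $(Y_j)$. The difference of the two sides is then $\sum\iota_XH_{XY}\iota_Y^{\sf T}$, and directness forces all $H_{XY}$ to vanish. Expanding, we find
$$
H_{AC}=\bigl[\alpha(\beta'K-\beta K')+\beta''KGK'\bigr]\eps .
$$
All entries of $G$ are nonzero by Proposition \ref{ext}(a). Hence $\alpha=0$ is impossible. For $\alpha=1$ the matrix $G$ must be diagonal, so $r=1$, and $H_{AC}=0$ says that $u/K+Gu$ is a constant $\kappa$.

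For $r=1$ the coefficients $H_{AB}$ and $H_{CC}$ vanish identically, and
\begin{align*}
H_{AA}&=(1+v\eps)K+(1+u\eps)K''+\bigl(1+(u+v)\eps G+G^2K'\bigr)KK''-K'\\
&=(2\eps\kappa-2G+1)\,KK''.
\end{align*}
The remaining coefficients follow by symmetry. So $\kappa=\eps(G-\frac12)$, which is (\ref{Zam}). The values of $D$ come from the first formula in (\ref{sums}).
\end{proof}

The functions $\SP_0,\SP_1,\SP_2$ satisfy all the equations $(Y_j)$; see Appendix \ref{aspin}. They admit no perturbation.

\begin{proposition}\label{rigid}
Let $\mathcal W=W_j$ and either $f=\SP_1$, $j\ge3$, or $f=\SP_2$, $j\ge4$. Alternatively, let $\mathcal W=W_j^0$ and $f=\SP_0\Pi^+$, with $j\ge6$ even. If $K$ is supported on level $j$ and $f+K$ satisfies $(Y_j)$ in $\mathcal W$, then $K=0$.
\end{proposition}

\begin{proof}
Suppose that $r=1$ or $2$. Let $\Phi(u)=f_A(u)\iota_B$ and $\Psi(u)=f_B(u)\iota_A$, both taken modulo $M_A+M_B$. Subtract the equations for $f+K$ and for $f$, and reduce both tensor factors modulo $M_A+M_B$. All terms beginning or ending with $K_A$ or $K_B$ disappear, and we get
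$$
\Phi(u)\,K'\,\Phi(v)^{\sf T}=\Psi(v)\,K'\,\Psi(u)^{\sf T}.
$$
Now consider the following groups of points: $\{0,2,-2\}$ and $\{1,-1\}$ for $\SP_1$; $\{1,-1,-3\}$ and $\{0,2\}$ for $\SP_2$; $\{0,2,4\}$ for $\SP_0\Pi^+$. They lie below level $j$, and within each group the $f_m(u)$ are linearly independent functions of $u$.

If $r=1$, then $M_B$ is spanned by a function without zeros on these groups. If $r=2$, it is spanned by the indicators of even and of odd $m$. Hence $\Phi(v)$ is injective for generic $v$, and the images of all $\Phi(u)$ span a space of dimension at least $3-1=2$ or $5-2=3$, respectively. But the displayed identity, at a fixed generic $v$, places all these images in the image of $\Psi(v)$. Its dimension is at most $r$, a contradiction.
\end{proof}

\section{Solutions of the Yang-Baxter relation}

In each case below we start from a solution which exists at all levels and consider the first level $j$ at which $f$ departs from it. We solve $(Y_j)$, and then decide whether $j<n$ is possible. Since the equations are solved by equivalences, the argument also shows that every listed operator is a solution.

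\subsection{Weyl spinors}

\begin{proposition}\label{Weyl}
Up to a scalar factor and rescaling, the nonzero solutions of
\begin{equation}\label{aaa}
\fa_A\fa'_B\fa''_A=\fa''_B\fa'_A\fa_B\quad\text{in }W^0_0,\dots,W_n^0
\end{equation}
are the restrictions to even $m$ of $1$, $\PP$, $1+u\PP$, $\SP_0$ and, for even $n\ge4$, of $\TL_N(\E)$ and $\ZZ_N(\E)$. All of them are invertible.
\end{proposition}

\begin{proof}
If $\fa_0=0$, the rank one obstruction at the first nonzero level shows that $\fa=0$. Let $\fa_0=1$. In $W_2^0$ we have $\fa=1+k\pi_2$ with $\Theta_{1/2}(k)=0$. By Proposition \ref{pTL}, $k$ is $0$, $-2$ or $-2u/(u+1)$. So up to level $2$ we may take $\fa=1$, $\PP$ or $1+u\PP$.

Let $j\ge4$ be the first level of departure. A departure from $1$ is $\TL_{2^{j-1}}(\pi_j)$. By (\ref{jump}) and (\ref{Theta}) it fails in $W^0_{j+1}$, so $j=n$. By Propositions \ref{ext}(c) and \ref{Brauer} there is no departure from $\PP$, and a departure from $1+u\PP$ is $\ZZ_{2^{j-1}}(\pi_j)$. If $j\ge6$, the same propositions apply to $W_{j+1}^0$, where by (\ref{jump}) they require a different $D$. So again $j=n$. If $j=4$, then $\ZZ_8(\pi_4)$ equals $(1+u)\rho_m$ at $m=0,2,4$, and Proposition \ref{rigid} shows that $\fa$ is proportional to $\SP_0\Pi^+$.
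\end{proof}

For $n=2$ the operators $\TL_2(\E)\Pi^+$ and $\ZZ_2(\E)\Pi^+$ are equivalent to $\PP\Pi^+$ or to $(1+u\PP)\Pi^+$.

\subsection{The first level and the even step}

Put $a=\fa_0$, $b=\fb_1$, $c=\fc_1$. Equation $(Y_0)$ is empty. In $W_1$ only the blocks (11) and (12) are nontrivial:
\begin{equation}\label{L}
ca'c''+bc'b''=a''c'a,\qquad ca'b''+bc'c''=a''b'c .
\end{equation}
If $a=0$, they say that $bc=0$. Otherwise we normalize $a=1$. If $c=0$, then $b$ is arbitrary. If $b=0$ and $c\neq0$, then $c'=cc''$, so after rescaling $c=1$ or $c=e^u$.

Let $bc\ne0$. Then (\ref{L}) gives $(b'-b'')(1-bb'')=b\,c''^2$. Subtracting the mirror relation we see that $(1+b^2-c^2)/b$ is a constant $\delta$, and then $b$ satisfies (\ref{TL}). A constant $b$ would give $c=0$. Hence $(b,c)=(b_\eta,c_\eta)$ up to equivalence, the sign of $c$ being fixed by (\ref{L}).

For $\X(b,c,\Q)$ all seven blocks reduce to (\ref{L}), because $\Q^2=\Pi^-$. So item 4 of Theorem \ref{main} consists of solutions. We always normalize $\Q_1=1$. The departures from item 4 at an even level are governed by the next statement.

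\begin{proposition}\label{even}
Let $a=1$ and $c\ne0$, let (\ref{L}) hold, and let $j\ge2$ be even. The function $\X(b,c,\Q)+k\pi_j+y\hat\pi_j$ with $(k,y)\ne(0,0)$ satisfies $(Y_j)$ if and only if two conditions hold. First, either $b=0$ or $\Q=\PP\Pi^-$ below level $j$. Second, with $g=\eps_j2^{1-j}$,
\begin{align}
\Theta_g(k)+yy''c'&=0,\label{e1}\\
gky'c''+yb'b''&=gyk',\label{e2}\\
y(1+k''+g^2k'k'')+y''c'(1+k)&=y'c'',\label{e3}\\
gky'b''+yb'c''&=y'b,\label{e4}\\
c'(k+k''+kk'')+yy''(1+g^2k')&=cc''k',\label{e5}\\
c\,(k'b''-k''b')&=gy'y''b .\label{e6}
\end{align}
\end{proposition}

\begin{proof}
Fix the signs by $Ap_A^0=jp_A^3$, $p_B^0=\PP_A\PP_Bp_A^0$ and $p_B^1=\PP_A\PP_Bp_A^3$. Then $Bp_B^0=jp_B^1$ and $\PP_Ap_B^1=\PP_Bp_A^3$. By (\ref{sums}), $\langle p_A^0,p_B^0\rangle=g$.

Let $b\ne0$. Block (13) reduces to
$$
k''\bigl(\Q_A\Q_Bp_A^3\ot p_A^3-p_B^1\ot\Q_B\Q_Ap_B^1\bigr)=0 .
$$
In block (01) every term has right factor $p_B^1$, except $yb'b''\,p_A^0\ot\Q_A\Q_Bp_A^3$. As $k$ or $y$ is nonzero, the real unit vector $\omega=\Q_Ap_B^1$ equals $\pm\Q_Bp_A^3$. These two expressions and (\ref{sums}) give
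$$
\langle\omega,A^2\omega\rangle=\langle\omega,B^2\omega\rangle=\frac j2,\qquad\text{hence}\qquad
\langle\omega,C^2\omega\rangle=j(j+1)-j=j^2 .
$$
This is the largest eigenvalue of $C^2$. Thus $\omega=\pm p_C^2=\pm\PP_Ap_B^1$, and Proposition \ref{ext}(b) gives the first condition.

Under that condition the blocks (13) and (22) hold identically. The blocks (00), (11), (12) are (\ref{e1}), (\ref{e5}), (\ref{e6}). In (01) the coefficients of $p_A^0\ot p_B^1$ and $p_B^0\ot p_B^1$ give (\ref{e2}) and (\ref{e3}). In (02) all terms have right factor $\PP_Ap_B^1$, and the coefficients of $p_A^0$ and $p_B^0$ give (\ref{e4}) and its mirror.
\end{proof}

In view of (\ref{e1}) and (\ref{L}), equation (\ref{e5}) can be replaced by
\begin{equation}\label{star}
c'k'\,(g^2kk''-bb'')=yy''\,(1-c'^2+g^2k').
\end{equation}
Also, (\ref{e1}) shows that $k\ne0$.

\subsection{The case $a=1$, $bc\ne0$}\label{sX}

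Let $j$ be the first level at which $f$ is not of the form $\X(b,c,\Q)$ with any choice of signs.

Suppose that $j$ is odd. In $W_j$ we have $\fa=1$, $\fd=0$ and $\fc=c+x\pi_j$, so block (11) reads
$$
\fc_A\fc''_A+c'\,\fb_A\fb''_A+x'\,\fb_Ap_B\ot\fb''_Ap_B=\fc'_A .
$$
Its diagonal element at $|A|=1$, together with (\ref{L}) and Proposition \ref{ext}(b), gives $x=0$. The element at $|A|=j$ then gives $\fb_j\fb_j''=bb''$, that is $\fb_j=\pm b$. This is no departure. So $j$ is even and Proposition \ref{even} applies.

If $y=0$, the system says that $\Theta_g(k)=0$ and, by (\ref{star}), that $gk=\pm b$. Changing the sign of $\fb$ if necessary, we get
\begin{equation}\label{sol8}
k=-2^{j-1}b_\eta,\qquad y=0,\qquad\delta=2^{j-1}.
\end{equation}
For $y\ne0$ the system is solved in Appendix \ref{aloop}, with the result
\begin{equation}\label{sol9}
k=\frac{b_\eta}g\,\frac{s(u+2\eta)}{s(u+3\eta)},\qquad
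y=\pm\frac{b_\eta}g\,\frac{s(\eta)}{s(u+3\eta)},\qquad2\dot s(2\eta)=-\frac1g .
\end{equation}

\medskip\noindent{\it Departure at $j\ge4$.} We claim that $j=n$, which gives items 8 and 9. Otherwise consider $W_{j+1}$, where $\fc=c+x\pi_{j+1}$ and $\fb=\PP(b+h\pi_{j+1})$. The vectors $p_A^1,p_B^1,p_C^1$ are independent by Proposition \ref{ext}(c). In block (11) the multiples of the identity cancel by (\ref{L}). The vector $p_C^1=\pm\PP_Ap_B^2$ occurs only in $\fb_A\fc'_B\fb''_A$, and the coefficient of $p_C\ot p_C$ is $bb''x'$. So $x=0$. Now block (00) is (\ref{e1}) with $g$ replaced by $jg$. This forces $k=0$, a contradiction.

\medskip\noindent{\it Departure at $j=2$.} Here $g=-\frac12$, and both solutions require $s(u)=u$. For (\ref{sol9}), with a suitable sign of $y$,
$$
f_0=f_1=1,\qquad f_{-1}=f_{-2}=\frac{1-u}{1+u},\qquad f_2=\frac{3-u}{3+u}.
$$
These are the values of $\SP_1(u/2)$. By Proposition \ref{rigid}, $f=\SP_1(u/2)$ at all levels.

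Solution (\ref{sol8}) is proportional to $1+u\PP$ up to level $2$. Let $i\ge3$ be the first level of departure from $1+u\PP$. By Propositions \ref{ext}(c) and \ref{Brauer}, the departure takes place at a single point $\theta=\pm i$, and is given by (\ref{Zam}) with $D=2^i$. If $i=n$, this is item 3.

Let $i<n$. In $W_{i+1}$ the perturbation is supported in $\{\theta,i+1,-i-1\}$. Unless $\theta=-3$, Proposition \ref{ext}(c) applies. Then Proposition \ref{Brauer} says that the support is $\{\theta\}$ and, by (\ref{jump}), that $|D|=2^i/i$. This is a contradiction. For $\theta=-3$ formula (\ref{Zam}) gives $f_{-3}=(1-u)(3-u)/(3+u)$. So $f=(1+u)\SP_2$ up to level $3$, and hence at all levels by Proposition \ref{rigid}.

\subsection{The case $a=1$, $b=0$, $c\ne0$}\label{sI}

Let $j$ be the first level of departure from $\Pi^++c\,\Pi^-$. We treat even $j$. The calculation uses only the absolute values of overlaps, so for odd $j$ it applies after division by $c$ and the substitution (\ref{dual}).

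By Proposition \ref{even} and (\ref{star}), both $k$ and $y$ are nonzero. Equation (\ref{e2}) says that $\nu=cy/k$ is a constant. Then (\ref{star}) and (\ref{e1}) become
\begin{equation}\label{nis}
g^2k\,(c^2-\nu^2)=\nu^2(1-c^2),\qquad\Theta_g(k)+\nu^2kk''=0 .
\end{equation}
Given these, (\ref{e3}) is equivalent to $c^2(1+k)=1+\nu^2k$, while (\ref{e4}) and (\ref{e6}) are empty.

If $c=1$, we get $\nu=\pm1$ and $\Theta_{g/2}(2k)=0$. This is $\TL_{2^j}(\E_{\pm j})$. If $c=e^u$, substitute $k$ from the first equation of (\ref{nis}) into the second. The result is a rational identity in the independent variables $c,c''$. At $c=c''=0$ it gives $\nu^2=g^2$. Hence
$$
k=\frac{1-c^2}{c^2-g^2},\qquad y=\pm\frac{gk}c .
$$
Conversely, this $k$ obeys $(1+g^2k)/(1+k)=c^2$. By the proof of Proposition \ref{pTL} with $q=g$ and $t=-gk$, it satisfies (\ref{nis}), and then also (\ref{e3}). For $j=n$ this is item 5.

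It remains to exclude $j<n$ for both solutions. In $W_{j+1}$ write $\fc=c+x\pi_{j+1}$ and $\fb=h\hat\pi_{j+1}$. By Proposition \ref{ext}(a), the overlaps $g_\tau$ in the four sectors satisfy
$$
g_0^2=j^2g^2,\qquad g_1^2=g_3^2=\tfrac12(j+1)g^2,\qquad g_2^2=\tfrac14g^2 .
$$
We take the coefficient of $p_B\ot p_B$ in (11) and subtract (\ref{e5}). We also take the coefficient of $p_A\ot p_A$ in (13), and that of $p_B\ot p_B$ in (12). This gives
\begin{align*}
g_1^2\,kk''x'+(g_0^2-g^2)\,yy''k'&=0,\\
g_0g_1\,xy'y''\pm g_2g_3\,hh'k''&=0,\\
g_1g_2\,k''h'x\pm g_0g_3\,y''y'h&=0 .
\end{align*}
The first equation yields $x=-2(j-1)\nu y$. The second then shows that $h\ne0$. The third becomes $(j-1)\,c''h'y=\pm j\,y'h$. At $v=0$ it reads $j-1=\pm j$, which is impossible.

\subsection{The case $a=1$, $c=0$}\label{sII}

This case contains the solution of \cite{CDI}. We first prove that $\fc=\fd=0$. Otherwise let $j$ be the first level at which one of them is nonzero. Up to that level block (00) is (\ref{aaa}), so $\fa$ is invertible there.

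If $j$ is even, then $\fc=0$ and $\fd=y\hat\pi_j$. Block (12) gives $\fb_Bp_A=0$, so $\fb=0$ by Proposition \ref{ext}(b). Then (01) gives $\fa''_B\fa'_A\fd_B=0$, a contradiction. If $j$ is odd, then $\fd=0$ and $\fc=x\pi_j$, and (12) reads
$$
x\,p_A\ot\fb''_A\fa'_Bp_A+g\,x'x''\,\fb_Ap_B\ot p_A=x\,\fa''_B\fb'_Ap_B\ot p_B,\qquad g=\langle p_A^2,p_B^2\rangle .
$$
If a linear form killed $p_A^1$ but not $\fb_Ap_B^2$, applying it on the left would make $p_A^2$ and $p_B^2$ proportional. So $\fb_Ap_B^2$ is a multiple of $p_A^1$, which means that $\fb$ vanishes below level $j$. The left side now has right factor $p_A^2$. Hence both sides vanish and $\fb=0$. Finally, (22) contradicts the rank one obstruction.

Thus $\fc=\fd=0$, the function $\fa$ is given by Proposition \ref{Weyl}, and the remaining equations are
\begin{equation}\label{bb}
\fb_A\fb'_B\fa''_A=\fa''_B\fb'_A\fb_B,\qquad\fb_A\fa'_B\fb''_A=\fb''_B\fa'_A\fb_B .
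\end{equation}
They are homogeneous in $\fa$ and in $\fb$ separately. For every $\fa$ they are solved by $\fb=\varphi\,\PP\Pi^-$, which gives item 6.

If $b=0$, then $\fb=0$. Indeed, at the first nonzero level $j$ of $\fb$ the first equation gives $p_A\ot\fa''_Ap_B=\fa''_Bp_A\ot p_B$. So $\fa=1$ below level $j$, and the second equation gives the false relation $p_A\ot p_A=p_B\ot p_B$. From now on we normalize $b=1$.

Suppose that $\fa=1$ below level $n$. The second equation in (\ref{bb}) gives inductively $\fb_j\fb_j''=1$ for odd $j$. So $\fb=\Q$, and for $\fa=1$ we obtain item 4. For $\fa=\TL_N(\E)$ the first equation in $W_n$ is the block (13) analysed in Proposition \ref{even}, and that argument gives $\Q=\PP\Pi^-$.

For the other functions $\fa$ we compare two solutions $\fb$ and $\tilde\fb=\fb+h\PP\pi_j$, $h\ne0$, in $W_j$ or in $W_{j+1}$, where $j\ge3$ is odd. Choose the six vectors of level $j$ as one orbit of the permutation group:
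$$
p_A^2=\PP_Ap_A^1,\quad p_C^1=\PP_Bp_A^1,\quad p_B^2=\PP_Ap_C^1,\quad p_C^3=\PP_Bp_A^2,\quad p_B^3=\PP_Bp_B^2=\PP_Ap_C^3 .
$$
Subtracting the first equations (\ref{bb}) for $\tilde\fb$ and $\fb$, we obtain
\begin{equation}\label{comp}
h\,p_A^1\ot\fa''_A\tilde\fb'_Bp_A^2+h'\,\fb_Ap_B^2\ot\fa''_Ap_B^3
=h'\,\fa''_Bp_A^1\ot\fb_Bp_A^2+h\,\fa''_B\tilde\fb'_Ap_B^2\ot p_B^3 .
\end{equation}
Since $b\ne0$, the vector $\fb_Bp_A^2$ is not a multiple of $p_B^3$. Applying on the right a linear form which kills the latter but not the former, we get
\begin{equation}\label{span}
\fa_B(v)\,p_A^1\in{\rm span}\bigl(p_A^1,\ \fb_A(u)\,p_B^2\bigr).
\end{equation}
For $\fa=\SP_0\Pi^+$ and $j\ge5$ the vectors on the left span at least three dimensions in $W_j$, by Proposition \ref{ext}(b). So for this $\fa$ a solution $\fb$ is determined by its levels $1$ and $3$.

Now let $j$ be the first level of departure from $\PP\Pi^-$, and take $\fb=\PP\Pi^-$ in (\ref{comp}). By the preceding remark and Proposition \ref{Weyl}, in $W_j$ we may take $\fa=\alpha+\beta\PP$ with $(\alpha,\beta)=(0,1)$ or $(1,u)$. Put $g=\langle p_A^1,p_C^1\rangle$, which is $2^{1-j}$ by (\ref{sums}). We have $\tilde\fb'_Bp_A^2=p_C^3+gh'p_B^3$ and $\tilde\fb'_Ap_B^2=p_C^1+gh'p_A^1$. Hence (\ref{comp}) and the second equation in (\ref{bb}) are equivalent to
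\begin{equation}\label{hh}
\alpha(h-h')+g\beta''hh'=0,\qquad\alpha(h+h''+hh'')+g\beta'hh''=0 .
\end{equation}
So $\alpha=1$. The first equation says that $1/h+gu$ is constant, and the second that the constant is $-\frac12$. For $j=n$ this is item 7.

Let $j<n$. If $\fa=1+u\PP$ also at level $j+1$, then (\ref{hh}) must hold with $\pm jg$ in place of $g$, which is impossible. So $\fa=1+u\PP+k\pi_{j+1}$ in $W_{j+1}$, with $k\ne0$. For $j\ge5$ the vectors $p_A^1,p_B^1,p_C^1$ of $W_{j+1}$ are independent. Then $\fa_Bp_A^1$ has a nonzero component along $p_B^1$, contrary to (\ref{span}). For $j=3$ the function $\fa$ is proportional to $\SP_0\Pi^+$, and $\tilde\fb_3=-(1+h)=\rho_3$. By the uniqueness proved above, $\tilde\fb=\SP_0\Pi^-$. This is item 1.

\subsection{The case $a=0$}\label{s0}

First let $c=0$. We show by induction on the level that $\fa=\fc=0$ and that one of $\fb,\fd$ vanishes. At an even level $j$, block (00) and the rank one obstruction give $\fa_j=0$. If $\fb\ne0$, then $\fd=y\hat\pi_j$ in $W_j$, and (12) gives $y'y''\,\fb_Bp_A=0$. So $y=0$. Odd levels are treated by (\ref{dual}). Conversely, if only $\fb$ or only $\fd$ is nonzero, every term in the seven blocks vanishes.

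Now let $c\ne0$. Then $b=0$, and we normalize $c=1$. Let $j$ be the first level of departure from $\Pi^-$. If $j$ is even, write $\fa=k\pi_j$ and $\fd=y\hat\pi_j$. The blocks (01) and (00) give $ky'=0$ and $g^2kk'k''+yy''=0$, where $g=\pm2^{1-j}$. So $k=y=0$, and $j$ must be odd.

Write $\fc=1+x\pi_j$ and $\fb=h\hat\pi_j$. Block (12) gives
$$
h\,\bigl[(1+x''+g^2x'x'')\,p_A+gx'\,p_B\bigr]=0,
$$
whence $h=0$. Only (22) remains, and it is $\Theta_g(x)=0$. By (\ref{jump}) it fails in $W_{j+1}$, so $j=n$. We have obtained item 10, and Theorem \ref{main} is proved.\qed

\subsection{Irreducible spinors and two spectral parameters}

\begin{proof}[Proof of Corollary \ref{irr}]
For $d=2n$ the square of a Weyl space is a sum of $\lfloor n/2\rfloor+1$ inequivalent irreducible modules. The operator $z^2$ takes the same number of values there, so the invariant operators are the functions $\fa$. The operator $\gamma_1^{\ot3}$ commutes with $A,B$ and exchanges the cubes of the two Weyl spaces. Hence (\ref{YB}) in either cube is equivalent to (\ref{aaa}), and Proposition \ref{Weyl} applies.

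For $d=2n+1$ take $S=V$, with the chirality matrix as the last gamma-matrix. The square $V\ot V$ is a sum of $n+1$ inequivalent irreducible modules. They are separated by the invariant operator $z+\frac12(-1)^z$. So the invariant operators are the functions (\ref{spec}) with
\begin{equation}\label{odd}
f_{2l}=f_{2l+1}\qquad\text{whenever both indices lie in }[-n,n].
\end{equation}
The only unpaired index, $m=(-1)^nn$, is the singlet. We go through the four cases.

If $a=0$, then $f_1=0$. By Subsection \ref{s0}, $f$ is odd and supported on one parity, so (\ref{odd}) forces $f=0$. If $a=1$, then $b+c=1$. For $c=0$ we have $f_{-m}=\sigma_mf_m$ by Subsection \ref{sII}, and (\ref{odd}) gives $f=\PP$. For $b=0$, $c=1$, Subsection \ref{sI} gives $1$ or $\TL_D$. For $bc\ne0$ we have $f_{-2}=c-b\ne1$. So the departure in Subsection \ref{sX} occurs at level $2$, and we get $1+u\PP$, $\ZZ_D$, $\SP_1$ or $\SP_2$. Condition (\ref{odd}) fixes the signs of $\fb$ and $\fd$, and places the projector in $\TL_D$ and $\ZZ_D$ at the singlet.
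\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Read $f$, $f'$, $f''$ as $f(\lambda_2,\lambda_3)$, $f(\lambda_1,\lambda_3)$, $f(\lambda_1,\lambda_2)$. Every algebraic relation derived above remains valid, and so does its mirror, which was obtained by transposition. The span arguments in Proposition \ref{rigid} and after (\ref{span}) are also unchanged. The difference form was used in only four ways.

(i) We solved $\phi'=\phi\phi''$ and $\phi'=\phi+\phi''$. Fixing a generic $\lambda_3$, we now find on a smaller disc that $\log\phi$, respectively $\phi$, equals $\zeta(\lambda_1)-\zeta(\lambda_2)$. In each branch of the proof we take the first nonconstant $\zeta$ that appears as the local coordinate. Then $u=\lambda_2-\lambda_3$ and $v=\lambda_1-\lambda_2$.

(ii) We concluded that $\phi$ is constant from $\phi=\phi''$, from $\phi\phi''=1$, or from $\phi=\phi'$. The first two implications hold for functions of two variables. The third reduces to the first by the mirror relation.

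(iii) In Subsection \ref{sI} we put $v=0$. Now we put $\lambda_1=\lambda_2$.

(iv) In Appendix \ref{aloop} we solve (\ref{lin}) for functions of one variable. Differentiate the first equation in (\ref{lin}) in $\lambda_1$ at $\lambda_1=\lambda_2$, and its mirror in $\lambda_3$ at $\lambda_3=\lambda_2$. This gives
$$
s(\eta)\,\partial_1r=\dot s(\eta)\,r+l=-s(\eta)\,\partial_2r .
$$
So $r$ and $l$ depend only on the difference of their arguments, and the calculation applies.
\end{proof}

\appendix
\section{Appendix}

\subsection{The spinorial $\R$-matrices}\label{aspin}

It is known that $\SP_0,\SP_1,\SP_2$ satisfy (\ref{YB}) \cite{CDI,OW,Ok}. We recall the standard intertwining argument \cite{KRS} in our conventions. Let $d\ge4$ have either parity, let $z$ be built from all $d$ gamma-matrices, and let $\R=\rho(z)$. For odd $d$, with the gamma-matrices chosen as in the proof of Corollary \ref{irr}, the spectrum of $z$ lies in $\frac12+2\mathbb Z$.

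Let $L=\gamma_a\gamma_b$ with $a\ne b$, and let $L_i$ be $L$ acting at site $i$. By (\ref{xi}), the operator $\Delta=L_1-L_2=\frac12(\xi_a^+\xi_b^-+\xi_a^-\xi_b^+)$ shifts $z$ by $\pm2$. So (\ref{rho}) gives
$$
\R(u)\bigl(u\Delta+\tfrac14[z^2,\Delta]\bigr)=\bigl(-u\Delta+\tfrac14[z^2,\Delta]\bigr)\R(u).
$$
Up to constants, $z^2$ is the split Casimir operator. It follows that $\R_{i,i+1}(u_i-u_{i+1})$ intertwines
$$
Y(u_1,u_2,u_3)=\sum_iu_iL_i+\frac14\sum_{i<k}[z_{ik}^2,L_i]
$$
with the same operator in which $u_i$ and $u_{i+1}$ are exchanged. Put $v=u_1-u_2$ and $u=u_2-u_3$. Then the kernel of the difference of the two sides of (\ref{YB}) is invariant under $so(d)$ and under all $Y(u_1,u_2,u_3)$.

For generic $u_i$ these operators act irreducibly in each product of three irreducible spinor spaces. Indeed, irreducibility is an open condition. In the limit of large distinct $u_i$ we are left with the operators $\sum L_i$ and $\sum u_iL_i$, which generate $so(d)^{\oplus3}$.

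It remains to see that the kernel meets each such product. For odd $d$ it contains the cube of the highest vector. For even $d$ we have $\rho_{-m}=\sigma_m\rho_m$, so $c=0$ and $(Y_0)$, $(Y_1)$ hold. The isotypic components of $W_0$ and $W_1$ together meet all four sectors. They are stable under the three chirality matrices and under $\gamma_1^{\ot3}$, so they meet all eight products. This proves (\ref{YB}).

In dimensions $2n$ and $2n+1$ we obtain $\SP_0$ and $\SP_1$. In dimension $2n+2$ restrict to a Weyl space, which is $V$ as an $so(2n+1)$-module. On its square the operator $z$ of $so(2n+2)$ has even eigenvalues. It differs from the operator $z$ of $so(2n+1)$ by a commuting term with eigenvalues $\pm\frac12$. So the absolute value $|2l+\frac12|$ of the latter corresponds to the absolute value $|2l|$ of the former, and we obtain $\SP_2$.

\subsection{The even step with $by\ne0$}\label{aloop}

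We solve (\ref{e1})--(\ref{e6}) for $(b,c)=(b_\eta,c_\eta)$ and $y\ne0$. In the variables $r=b/y$ and $l=-gk/y$, equations (\ref{e4}), (\ref{e2}), (\ref{e6}) become
\begin{equation}\label{lin}
s(\eta)\,r'=s(v+\eta)\,r+s(v)\,l,\qquad l'=lc''-r'b'',\qquad c\,(l'r''-l''r')=-g^2b .
\end{equation}
The first equation, at a fixed $u$, shows that $r$ is a linear combination of $s$ and $\dot s$. It then determines $l$. If $r$ were a pure exponential or a constant, $l/r$ would be constant, contrary to the third equation. Therefore
$$
r=\Lambda\,s(u+\xi),\qquad l=-\Lambda\,s(u+\xi-\eta)
$$
with constants $\Lambda,\xi$. The second equation now holds identically, and the third is $\Lambda^2s(\eta)^2=g^2$.

Put $w=u+v$. We have
$$
ll''-rr''=-\Lambda^2s(\eta)\,s(w+2\xi-\eta),\qquad1-c'^2=\frac{s(w)\,s(w+2\eta)}{s(w+\eta)^2}.
$$
So (\ref{star}) takes the form
$$
-2g\,\dot s(\xi-\eta)\,s(w+\xi-\eta)=s(w+2\eta).
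$$
Hence $\xi=3\eta$ (modulo $i\pi$ if $s=\sinh$) and $2\dot s(2\eta)=-1/g$. This is (\ref{sol9}).

It remains to check (\ref{e1}) and (\ref{e3}). For $j=2$ the solution is part of $\SP_1$, so let $j\ge4$ and $s=\sinh$. Fix a generic $w$. The left side of (\ref{e1}) is a rational function of $e^{2u}$, symmetric under $u\leftrightarrow v$. It has at most four simple poles, where $u$ or $v$ equals $-\eta$ or $-3\eta$. It vanishes at $u=0$. It vanishes at $u=-2\eta$ by the identity
$$
s(w+\eta)\,s(w+4\eta)-s(w)\,s(w+5\eta)=s(\eta)\,s(4\eta).
$$
It also vanishes at $u=\infty$, where $gk=e^{-2\eta}$ and $gk''=e^{2\eta}$. By symmetry it has at least five zeros, so it is zero.

At $u=-\eta$ and $u=-3\eta$ the residues of $k$ and $y$ agree up to sign. Hence the residue of the difference of the two sides of (\ref{e3}) equals, up to sign, that of (\ref{e1}), and vanishes. After multiplication by $e^u$ this difference is a rational function of $e^{2u}$ with at most two simple poles. It has zeros at $u=0$, $v=0$ and $e^{2u}=0$, so it is zero as well.

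\end{document}
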